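\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\title{On the existence of uncountable homogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a countable homogeneous structure, with one linear order and one
binary operation, that is $L_{\infty,\omega}$-equivalent to a structure of size
$\aleph_1$, although every uncountable structure with the same age is rigid.
So a countable homogeneous structure with a proper self-embedding need not have
an uncountable homogeneous counterpart. The automorphism group of the example is
closed and cofinitary. We also show that no closed subgroup of $S_\infty$ is a
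maximal cofinitary group.
\end{abstract}

A structure is \emph{homogeneous} if every isomorphism between finitely
generated substructures extends to an automorphism, and its \emph{age} is the
class of finitely generated structures that embed in it. If a countable
homogeneous structure $\B$ has the same age as an uncountable homogeneous
structure, then $\B$ is isomorphic to a proper substructure of itself.
Barto\v s and Kubi\'s \cite{BK} give conditions on the monoid of
self-embeddings of $\B$ under which the converse holds, and they leave the
general converse open. It is true in a finite relational language. The
examples of Knight \cite{Knight}, Laskowski and Shelah \cite{LS} and Hjorth
\cite{Hjorth} show that one cannot expect to reach $\aleph_2$, so the problem
concerns structures of size $\aleph_1$.

We show that the converse is false. Theorem~\ref{basic} gives an example in a
finite language in which no uncountable structure with the age of $\B$ has even
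one non-trivial automorphism. In fact, no non-trivial automorphism of $\B$
extends to any proper extension with the same age. The closest earlier results
that we know are those of Greb\'\i k \cite{Grebik} and of Kubi\'s and Shelah
\cite{KS}, where automorphisms cannot all be extended in a functorial or
universal way.

The example is built on the idea of \cite{LS}: take the generic structure for a
class of finite structures with no independent set of size three, and
amalgamate by letting each new pair generate everything. There, the absence of
independent triples bounds the size of a model. Our new observation
(Lemma~\ref{rigid}) is that it also bounds the orbits of an automorphism.

Theorem~\ref{strong} shows that a large automorphism group does not help: any
closed subgroup of $S_\infty$ can be a quotient of $\Aut(\B)$. In
Theorem~\ref{maximal} we turn to closed cofinitary groups, of which our
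construction gives an example, and prove that none of them is maximal.

\medskip

Let $L$ consist of a binary relation symbol $<$ and a binary function symbol
$\cdot$. For a subset $Y$ of an $L$-structure, $\cl(Y)$ denotes the
substructure generated by $Y$. Let $K$ be the class of finite $L$-structures,
including the empty one, that satisfy two constraints:
\begin{enumerate}
\item $<$ is a linear order;
\item of any three elements, one lies in the substructure generated by the
other two.
\end{enumerate}
No relation between the order and the operation is required.

The class $K$ is closed under substructures and has countably many isomorphism
types. It also has disjoint amalgamation. Let $B,C\in K$ intersect in a common
substructure $A$, which we may assume is proper in both. List the
elements of $B\cup C$ as $d_i$ for $i\in\mathbb Z/n\mathbb Z$, where $n\ge2$.
Add new elements $e_i$ for $i\in\mathbb Z/n\mathbb Z$, and call the resulting
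set $D$. Give $D$ a linear order extending those of $B$ and $C$. Keep the
products of $B$ and of $C$, put
\[
e_i\cdot e_i=e_{i+1},\qquad e_i\cdot e_{i+1}=d_i,
\]
and let every remaining product be $e_0$. Each $e_i$ generates $D$. So does
each pair $b\in B\setminus A$, $c\in C\setminus A$, because $b\cdot c=e_0$.
A triple that lies in neither $B$ nor $C$ contains some $e_i$ or such a pair,
and therefore satisfies (ii). Thus $D\in K$. The case $A=\emptyset$ gives joint
embedding.

A \emph{$K$-structure} is an $L$-structure whose finitely generated
substructures all belong to $K$. In particular they are finite. A
$K$-structure $X$ is \emph{generic} if, whenever $A\subseteq B$ are in $K$,
every embedding of $A$ into $X$ extends to $B$. By Fra\"\i ss\'e's theorem
\cite[\S7.1]{Hodges}, there is a unique countable generic structure $\B$, and
it is homogeneous with age $K$.

We will use the following standard facts. A homogeneous structure with age $K$
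is generic. The isomorphisms between finite substructures of two generic
structures form a back-and-forth system, so generic structures are
$L_{\infty,\omega}$-equivalent. Since $L$ is finite, the diagram of a finite
substructure of $\B$ is a single formula, and it isolates a complete type.
Hence the generic structures are exactly the atomic models of
$\operatorname{Th}(\B)$.

\begin{lemma}\label{exist}
Let $X$ be a countable $K$-structure, let $A$ be a finite substructure of $X$,
and let $B\in K$ extend $A$ with $B\cap X=A$. Then some countable
$K$-structure extends both $X$ and $B$. Consequently there is a generic
structure of size $\aleph_1$.
\end{lemma}

\begin{proof}
Write $X$ as the union of finite substructures
$A=A_0\subseteq A_1\subseteq\cdots$. Put $B_0=B$. Given $B_n\in K$ with
$B_n\cap X=A_n$, let $B_{n+1}$ be a disjoint amalgam of $B_n$ and $A_{n+1}$
over $A_n$, with its new points chosen outside $X$. Then $\bigcup_nB_n$ is the
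required extension.

A countable $K$-structure has only countably many pairs $A\subseteq B$ to
consider, up to isomorphism over $A$. Iterating, we find that every countable
$K$-structure has a proper countable extension that is generic. Now form a
strictly increasing chain of countable generic structures of length $\omega_1$.
Its union is generic.
\end{proof}

The next lemma is the argument, going back to Kuratowski, that limits the size
of the models in \cite{LS}. We need some of the information that it gives along
the way.

\begin{lemma}\label{chain}
Let $M$ be a substructure of a $K$-structure $X$, and let $y\in X\setminus M$.
For $x\in M$ put $r(x)=|\cl(x,y)|$. Then:
\begin{enumerate}
\item for each $x_0\in M$, we have $x_0\in\cl(x,y)$ for all but finitely many
$x\in M$;
\item for each $n$, the set $S_n=\{x\in M:r(x)\le n\}$ is finite.
\end{enumerate}
In particular, $M$ is countable and $|X|\le\aleph_1$.
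\end{lemma}

\begin{proof}
Let $x,x_0\in M$. As $\cl(x,x_0)\subseteq M$, it does not contain $y$. So
either $x_0\in\cl(x,y)$ or $x\in\cl(x_0,y)$. The second alternative holds for
only finitely many $x$, which proves (i).

It also follows that the finite sets $\cl(x,y)$, for $x\in M$, are linearly
ordered by inclusion. Only finitely many of them have size at most $n$, and
their union contains $S_n$. This proves (ii), so $M$ is countable. Finally, a
structure of size greater than $\aleph_1$ would have an uncountable proper
substructure.
\end{proof}

We now compare the chain determined by $y$ with the chain determined by its
image under an automorphism.

\begin{lemma}\label{rigid}
Let $M$ be an infinite proper substructure of a $K$-structure $X$. If
$\sigma$ is an automorphism of $X$ with $\sigma(M)=M$, then $\sigma$ is the
identity.
\end{lemma}

\begin{proof}
Fix $y\in X\setminus M$. It suffices to show that $\sigma$ fixes $y$ and every
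element of $M$. Since $M$ is infinite, we can choose
$x_0\in M\setminus\cl(y,\sigma y)$. Then
\[
\sigma y\in\cl(x_0,y)\qquad\text{or}\qquad y\in\cl(x_0,\sigma y).
\]
Replacing $\sigma$ by $\sigma^{-1}$ and $y$ by $\sigma y$ exchanges these
alternatives and does not change what is to be proved. So assume the first.
Define $r$ and $S_n$ from $y$ as in Lemma~\ref{chain}.

Call $x\in M$ \emph{regular} if $x_0\in\cl(\sigma x,y)$. By
Lemma~\ref{chain}(i), all but finitely many elements of $M$ are regular. If $x$
is regular, then $\cl(\sigma x,y)$ contains $x_0$ and $y$, and hence contains
$\sigma y$. Therefore
\begin{equation}\label{incl}
\sigma\bigl(\cl(x,y)\bigr)=\cl(\sigma x,\sigma y)\subseteq\cl(\sigma x,y),
\end{equation}
and so $r(x)\le r(\sigma x)$.

Let $n$ be large enough that $S_n$ contains every element that is not regular.
Suppose that $\sigma x\in S_n$. If $x$ is regular then
$r(x)\le r(\sigma x)\le n$, and otherwise $x\in S_n$ by the choice of $n$.
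Thus $\sigma^{-1}$ maps $S_n$ into itself. As $S_n$ is finite and $\sigma^{-1}$
is strictly increasing, $\sigma$ is the identity on $S_n$. This holds for all
large $n$, so $\sigma$ is the identity on $M$.

Now take any regular $x$. Since $\sigma x=x$, \eqref{incl} says that $\sigma$
maps the finite ordered set $\cl(x,y)$ into itself. Hence $\sigma y=y$.
\end{proof}

\begin{theorem}\label{basic}
The countable homogeneous structure $\B$ has a proper self-embedding and is
$L_{\infty,\omega}$-equivalent to a structure of size $\aleph_1$. However, the
identity is the only self-embedding of an uncountable $K$-structure. In
particular, no uncountable homogeneous structure has the same age as $\B$, and
every uncountable atomic model of $\operatorname{Th}(\B)$ is rigid.
\end{theorem}

\begin{proof}
By Lemma~\ref{exist} and its proof, there is a generic structure of size
$\aleph_1$, and $\B$ has a proper countable generic extension. The latter is
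isomorphic to $\B$. This gives the first sentence.

Let $X$ be an uncountable $K$-structure and let $\sigma$ embed $X$ into itself.
The image of $\sigma$ is an uncountable substructure, so it is all of $X$ by
Lemma~\ref{chain}. Close a countably infinite subset of $X$ under the
operation, $\sigma$ and $\sigma^{-1}$. The result is an infinite proper
substructure $M$ with $\sigma(M)=M$, so $\sigma$ is the identity by
Lemma~\ref{rigid}.

Finally, a structure with age $K$ has two distinct elements satisfying
$x\cdot x=x$. They are isomorphic one-point substructures, so if the structure
is homogeneous then it is not rigid.
\end{proof}

One might hope to save the converse by assuming that $\B$ has a rich
automorphism group, or that its age is shared by arbitrarily large structures.
To rule this out we attach a second sort, as is done in \cite{LS} to obtain a
set of indiscernibles.

Let $\V$ be any countably infinite homogeneous structure in a countable
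relational language. Consider two-sorted structures $(U,V,p)$ with
$p\colon U\to V$. Let $K'$ be the class of those in which $U\in K$ and $V$ is
in the age of $\V$. Genericity for $K'$ is defined as it was for $K$.

\begin{theorem}\label{strong}
There is a countable homogeneous structure $\B'=(U,\V,p)$ with age $K'$ such
that:
\begin{enumerate}
\item $\B'$ has a proper self-embedding and is $L_{\infty,\omega}$-equivalent
to a structure of size $\aleph_1$;
\item every automorphism of $\V$ extends to $\B'$;
\item no uncountable structure with age $K'$ is homogeneous.
\end{enumerate}
Thus any closed subgroup of $S_\infty$ is a continuous homomorphic image of the
automorphism group of such a structure. If $\V$ is a pure set, then there are
structures with age $K'$ in every infinite cardinality.
\end{theorem}

\begin{proof}
Repeat the construction in Lemma~\ref{exist}, keeping the second sort equal to
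$\V$. A task now consists of a finite substructure $A$ of the first sort, an
extension $B\in K$, and a map $B\to\V$ extending the restriction of $p$ to $A$.
Meet it as before, and define $p$ arbitrarily on the other new points. A
structure in which every task has been met is generic for $K'$: to realize a
finite extension, first embed its second sort using the homogeneity of $\V$,
and then embed its first sort. We obtain a strictly increasing
$\omega_1$-chain of countable generic structures. By back-and-forth, they are
all isomorphic to one homogeneous structure $\B'$, and they are
$L_{\infty,\omega}$-equivalent to their union. This proves (i).

For (ii), fix $g\in\Aut(\V)$. Consider the isomorphisms $h$ between finite
substructures of $\B'$ that agree with $g$ on the second sort. Suppose that the
domain of $h$ is contained in a finite substructure $C$. First extend $h$ to
the second sort of $C$ by using $g$. The result is again an isomorphism between
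finite substructures, so by genericity it extends to $C$. The same applies to
$h^{-1}$. Back-and-forth now gives an automorphism extending $g$.

For (iii), suppose that $(U,V,p)$ is uncountable and homogeneous with age $K'$.
It is generic, so $p$ is onto and $U$ is an uncountable $K$-structure. By
Theorem~\ref{basic}, every automorphism fixes $U$ pointwise. But $U$ has two
distinct elements that satisfy $x\cdot x=x$ and have the same image under $p$,
and homogeneity gives an automorphism moving one to the other.

Every closed subgroup of $S_\infty$ is $\Aut(\V)$ for some $\V$, obtained by
naming the orbits on tuples. If $\V$ is a pure set, then adding points to the
second sort of $\B'$ does not change its age.
\end{proof}

We do not know whether a class with \emph{generic} structures in all infinite
cardinalities must have an uncountable homogeneous one.

Lemma~\ref{rigid} also says something about the countable structure. The fixed
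points of an automorphism form an invariant substructure, so a non-trivial
automorphism of $\B$ fixes only finitely many points. Permutation groups with
this property are called \emph{cofinitary} \cite{Cameron}. Closed cofinitary
groups that are not locally compact were first constructed by Hjorth
\cite{HjorthC}, and $\Aut(\B)$ is another.

It is natural to ask whether such a group can be maximal among the cofinitary
subgroups of $S_\infty$. Horowitz and Shelah \cite{HS} constructed a Borel
maximal cofinitary group. Mejak and Schrittesser \cite{MS} improved this to an
$F_\sigma$ group, leaving open whether there is a closed one. Our last theorem
shows that there is not. Its proof is independent of the lemmas above. It
extends to tuples the theorem of Kastermans \cite{Kastermans} that a maximal
cofinitary group has only finitely many orbits. Recall that a permutation group
is \emph{oligomorphic} if it has finitely many orbits on $n$-tuples for each
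$n$.

\begin{theorem}\label{maximal}
Every maximal cofinitary subgroup of $S_\infty$ is oligomorphic. No closed
subgroup of $S_\infty$ is a maximal cofinitary group.
\end{theorem}

\begin{proof}
Let $G$ be cofinitary and not oligomorphic. Take the least $n$ such that $G$
has infinitely many orbits on $\omega^n$. Then there is
$\bar a\in\omega^{n-1}$ such that the tuples $(\bar a,z)$, for $z\in\omega$,
meet infinitely many orbits.

We build a permutation $f$ of $\omega$ by adding one pair at each stage $s$.
Let $x_s$ be the least number not yet in the domain of $f$ if $s$ is even, and
the least number not yet in its range if $s$ is odd. Let $F_s$ consist of
$0,\dots,s$, the entries of $\bar a$, the points $x_t$ for $t\le s$, and the
points $z_t$ for $t<s$. Choose $z_s$ so that the orbit of $(\bar a,z_s)$ is
disjoint from $(F_s)^n$. In particular $z_s\notin F_s$. Put $f(x_s)=z_s$ if $s$
is even, and $f(z_s)=x_s$ if $s$ is odd.

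For each $g\in G$, the following hold for all sufficiently large $s$:
\begin{equation}\label{fresh}
g(z_s)\notin F_s,\qquad\text{and}\qquad g(z_s)\ne z_s\ \text{ unless }g=1.
\end{equation}
The first assertion holds as soon as the entries of $g(\bar a)$ lie in $F_s$.
The second holds because the points $z_s$ are distinct and $G$ is cofinitary.

Every element of $\langle G,f\rangle$ is conjugate either to an element of $G$
or to a product
\[
w=g_mf^{\varepsilon_m}\cdots g_1f^{\varepsilon_1},\qquad
m\ge1,\quad g_i\in G,\quad \varepsilon_i=\pm1,
\]
in which $g_i\ne1$ whenever $\varepsilon_{i+1}=-\varepsilon_i$. Indices are
read modulo $m$. We claim that each such $w$ has finitely many fixed points.

A fixed point $u_1$ of $w$ determines points $u_i$ and $v_i$ with
\[
v_i=f^{\varepsilon_i}(u_i),\qquad u_{i+1}=g_i(v_i).
\]
Each pair $\{u_i,v_i\}$ was added to $f$ at some stage. Let $s$ be the last of
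these stages. Then all the $u_i$ and $v_i$ lie in $F_s\cup\{z_s\}$, and for
some $i$ we have $v_i=z_s$ or $u_{i+1}=z_s$. Suppose that $s$ is large enough
for \eqref{fresh} to hold for all the elements $g_j^{\pm1}$. Then
$v_i=u_{i+1}=z_s$ and $g_i=1$. Only one pair added by stage $s$ contains $z_s$.
This pair is traversed towards $z_s$ at step $i$ and away from $z_s$ at step
$i+1$, so $\varepsilon_{i+1}=-\varepsilon_i$. That contradicts $g_i=1$. Hence
$s$ has a bound depending only on $w$, and $u_1$ lies in a fixed finite set.
The claim follows.

So $\langle G,f\rangle$ is cofinitary. Applying the claim to the products $gf$
with $g\in G$ shows that $f\notin G$. Thus $G$ is not maximal, which proves the
first statement.

For the second, it remains to recall why a closed oligomorphic group is not
cofinitary. By the Ryll-Nardzewski theorem, such a group is the automorphism
group of a countable $\aleph_0$-categorical structure. That structure is
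isomorphic to the reduct of an Ehrenfeucht--Mostowski model generated by
indiscernibles indexed by $\mathbb Q$. A non-trivial automorphism of
$(\mathbb Q,<)$ that fixes the negative numbers induces a non-trivial
automorphism with infinitely many fixed points.
\end{proof}

\end{document}
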